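\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newcommand\p{\partial}
\newcommand\tint{{\textstyle\int}}
\newcommand\half{\tfrac12}
\newcommand\R{\mathbb R}
\newcommand\CA{\mathcal A}
\newcommand\CB{\mathcal B}
\newcommand\CE{\mathcal E}
\newcommand\CL{\mathcal L}
\newcommand\CN{\mathcal N}
\newcommand\CT{\mathcal T}
\newcommand\CV{\mathcal V}
\newcommand\m{\mathfrak m}
\newcommand\<{\langle}
\renewcommand\>{\rangle}
\renewcommand\phi{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{A splitting theorem for Hamiltonian operators with degenerate hydrodynamic limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Hamiltonian operators whose leading term is a bracket of hydrodynamic type with an arbitrary, possibly degenerate, metric. We prove an analogue of Weinstein's splitting theorem: up to Miura transformations, such an operator is determined by its restriction to a transversal, and every solution of one equation on the transversal occurs. This extends Getzler's Darboux theorem to metrics of any rank and proves two conjectures of Savoldi. For metrics of corank one, we decide near generic points when the deformations are quasi-trivial.
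\end{abstract}

\section{Introduction}

In 1983, B.\ Dubrovin and S.\ Novikov \cite{DN} introduced the Poisson brackets of hydrodynamic type, given by operators $g^{ij}(u)\p+b^{ij}_k(u)u^k_x$. They showed that if the metric $g$ is nondegenerate, then the operator is constant in suitable coordinates. E.\ Getzler \cite{G} and, independently, L.\ Degiovanni, F.\ Magri and V.\ Sciacca \cite{DMS} later proved that every dispersive deformation of such a bracket can be removed by a Miura transformation. This Darboux theorem is the starting point of the classification of integrable hierarchies by Dubrovin and Y.\ Zhang \cite{DZ}.

Degenerate metrics occur already in one-dimensional gas dynamics, and much less is known about them. N.\ Grinberg \cite{Gr} wrote down the Jacobi identity and showed that a metric of constant rank can be made constant. O.\ Bogoyavlenskij \cite{Bo} studied the associated foliations and tensor invariants. A.\ Savoldi \cite{S1} listed canonical forms with two and three components. In \cite{S2} he names the lack of a general description as the main obstacle to classifying degenerate brackets in two space dimensions.

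Savoldi also found that the Darboux theorem fails in the degenerate case. He computed the deformations of the two-component brackets to second order, and those of some three-component brackets to first order. He conjectured that at every order the deformations of a two-component bracket are characterized by functions of the single variable $u^2$. More generally, he conjectured that for $n$ components and a metric of rank $r$ they are characterized by functions of $u^{r+1},\dots,u^n$ \cite[Conjectures 1 and 2]{S1}.

In this paper we prove the theorem that replaces the Darboux theorem in general. Call a submanifold $N$ a transversal if $g$ is nondegenerate on its conormal bundle. The main theorem, Theorem~\ref{main}, states that a Hamiltonian operator is locally determined, to all orders in the dispersion, by its restriction to loops in $N$. It also characterizes the restrictions and says when two of them give equivalent deformations. The rank of $g$ need not be constant. When $N$ is a point we recover the Darboux theorem, and when $g$ has constant rank we obtain Savoldi's conjectures.

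The finite-dimensional model for this result is the splitting theorem of A.\ Weinstein \cite{W}, in the form given to it by P.\ Frejlich and I.\ M\u arcu\c t \cite{FM}. We borrow the use of Euler-like vector fields from H.\ Bursztyn, H.\ Lima and E.\ Meinrenken \cite{BLM}. Unlike in finite dimensions, the bracket is not in general a product. The restriction to $N$ retains evolutionary vector fields, as in E.\ Ferapontov's Dirac reduction of a flat bracket to a submanifold \cite{F}.

\smallskip
Section 2 introduces transverse structures and gives an explicit normal form for all brackets of hydrodynamic type. Section 3 reduces the Poisson cohomology to a complex on $N$ and proves the main theorem. In Section~\ref{corank} we treat metrics of corank one. Near a generic point there are two possibilities. For the constant bracket and for that of gas dynamics, we calculate the cohomology in all degrees, and no nontrivial deformation is quasi-trivial. For all the others, every deformation is quasi-trivial.

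\smallskip
Repeated indices are summed, and derivatives with respect to odd variables act from the left. All functions are smooth.

\section{The Schouten bracket and transverse structures}

\subsection{Hamiltonian operators}

Let $U\subset\R^n$ be open, with coordinates $u^i=u^i_0$. Introduce even variables $u^i_k$, $k\ge1$, and odd variables $\theta_{i,k}$, $k\ge0$, of degree $k$, and write $\theta_i=\theta_{i,0}$. Let $\CA$ be the algebra of polynomials in these variables over $C^\infty(U)$, completed with respect to the degree. A subscript denotes the degree and a superscript the number of odd variables. Thus $\CA^p_d$ is a free $C^\infty(U)$-module of finite rank. The \emph{leading term} of an element is its nonzero component of lowest degree. Ideals are understood to be closed. A family depending on a parameter $t$ is \emph{polynomial} if each homogeneous component is a polynomial in $t$.

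Let $\p$ be the total derivative and $\CV=\CA/\p\CA$. The class of $f$ is written $\tint f$. To $F\in\CV^p$ we associate the derivation $D_F$ which commutes with $\p$ and satisfies
\[
 D_Fu^i=\frac{\delta F}{\delta\theta_i},\qquad D_F\theta_i=(-1)^p\frac{\delta F}{\delta u^i}.
\]
The \emph{Schouten bracket} is $[F,\tint f]=\tint D_Ff$. We use the following standard facts \cite{G,LZ2}. For $P\in\CV^2$ and $Z\in\CV^1$,
\[
 [P,Z]=[Z,P],\qquad [P,P]=2\tint D_Pu^i\,D_P\theta_i,\qquad [P,[P,P]]=0 .
\]
If $[P,P]=0$, then $D_P^2=0$.

By a \emph{bivector} we mean an element $P=P_1+P_2+\cdots$ of $\CV^2_{\ge1}$. It is identified with a skew-adjoint operator by $P=\half\tint\theta_iP^{ij}\theta_j$, and it is a \emph{Hamiltonian operator} if $[P,P]=0$. The term $P_1$ has \emph{hydrodynamic type}:
\[
 P_1^{ij}=g^{ij}\p+b^{ij}_ku^k_1,\qquad g^{ij}=g^{ji},\qquad \p_kg^{ij}=b^{ij}_k+b^{ji}_k .
\]
A Hamiltonian operator $P$ is called a \emph{deformation} of $P_1$. Two deformations are \emph{equivalent} if they are related by $\exp[Z,\cdot]$ for some $Z\in\CV^1_{\ge1}$. These maps form a group. Together with changes of coordinates they generate the \emph{Miura transformations}.

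\subsection{Transversals}

Write $u=(v^\alpha,w^a)$, where $1\le\alpha\le r$. Greek indices refer to $v$, the indices $a,b,c,e$ to $w$, and $i,j$ to both. We work on $U=\mathbb B\times N$, where $\mathbb B$ is a ball about $v=0$, and identify $N$ with $\{v=0\}$. We call $N$ a \emph{transversal} if the matrix $(g^{\alpha\beta})$ is invertible on $N$. Shrinking $U$ about a point of $N$, we then assume that it is invertible on $U$. Through a point where $g$ has rank $r$ there passes a transversal of codimension $r$.

Let $\CB$ be the quotient of $\CA$ by the ideal generated by all $v^\alpha_k$, $k\ge0$. We also regard $\CB$ as the subalgebra of elements independent of these variables. The \emph{restriction} $F|_N$ of $F\in\CV$ is its image in $\CB/\p\CB$. It vanishes exactly when $F=\tint v^\alpha y_\alpha$ for some $y_\alpha\in\CA$. All the variables $\theta_i$ survive in $\CB$, so $P|_N$ is the whole matrix $P^{ij}$ evaluated on loops in $N$.

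Let $S\in\CB^2_{\ge1}/\p\CB^2$ have invertible $(g^{\alpha\beta})$, and put
\[
 E^i=\frac{\delta S}{\delta\theta_i},\qquad Y_a=\frac{\delta S}{\delta w^a}.
\]
We call $S$ a \emph{transverse structure} if there are \emph{multipliers} $\mu_\alpha\in\CB^2_{\ge1}$ such that
\begin{equation}\label{master}
 \tint\bigl(E^aY_a+E^\alpha\mu_\alpha\bigr)=0 .
\end{equation}
Equivalently, $S$ has an extension $P$ with $[P,P]|_N=0$: one passes between the two conditions by $P=S+\tint v^\alpha\mu_\alpha$ and $\mu_\alpha=(\delta P/\delta v^\alpha)|_N$. In particular, the notion does not depend on the coordinates, and the restriction of a Hamiltonian operator is a transverse structure. If $S$ is a transverse structure, then so is $S_1$.

For example, let $X_1,\dots,X_k$ be commuting evolutionary vector fields on $N$, with characteristics $X^a_l$ of positive degree. Take $r=2k$, with odd variables $\vartheta^l,\bar\vartheta_l$ dual to $v$, and
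\begin{equation}\label{flows}
 S=\tint\bigl(\bar\vartheta_l\,\p\vartheta^l+\theta_aX^a_l\vartheta^l\bigr).
\end{equation}
The $\p\vartheta^l$ are among the $E^\alpha$. Modulo these and their derivatives, $\tint E^aY_a$ is a multiple of $\tint\vartheta^l\vartheta^{l'}\theta_a[X_l,X_{l'}]^a=0$. So $S$ is a transverse structure.

\subsection{The transverse algebra}

Let $P$ be a bivector with transversal $N$. Let $I_P$ be the ideal generated by $v^\alpha_k$ and $D_Pv^\alpha_k$, $k\ge0$. The quotient
\[
 \CT=\CA/I_P=\CB/(\p^kE^\alpha)
\]
depends only on $S=P|_N$. It inherits the derivation $\p$, and it inherits $D_P$ if $P$ is Hamiltonian.

The leading term of $D_Pv^\alpha_k$ is $g^{\alpha j}\theta_{j,k+1}$ plus terms with lower derivatives of $\theta$. Hence $\CA$ is freely generated over $C^\infty(U)$ by
\begin{equation}\label{gens}
 v^\alpha_{k+1},\quad D_Pv^\alpha_k,\quad w^a_{k+1},\quad\theta_{a,k}\quad(k\ge0),\qquad\theta_\alpha .
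\end{equation}
Replacing $D_{P_1}v^\alpha_k$ by $D_Pv^\alpha_k$ defines an automorphism of $\CA$ that preserves leading terms and carries $I_{P_1}$ onto $I_P$. So the leading terms of elements of $I_P$ are exactly the nonzero homogeneous elements of $I_{P_1}$.

The algebra $\CT$ is freely generated over $C^\infty(N)$ by $w^a_{k+1}$, $\theta_{a,k}$ and $\theta_\alpha$, and we grade it using these generators. The derivative $\p\theta_\alpha\in\CT_{\ge1}$ is found by solving the equations $E^\beta=0$. Thus the $\theta_\alpha$ are nonlocal odd variables of the kind used in \cite{LV}.

\begin{lemma}\label{top}
Let $f\in\CT$ have leading term $f_d$ with $d\ge1$. Let $k\ge1$ be the highest order of a variable $w^a_k$ or $\theta_{a,k}$ occurring in $f_d$. Then the leading term of $\p f$ has degree $d+1$ and involves a variable of order $k+1$. The same holds in $\CA$.
\end{lemma}
\begin{proof}
The part of $\p\theta_\alpha$ of degree one involves only variables of order at most one. So the derivatives of $(\p f)_{d+1}$ with respect to $w^a_{k+1}$ and $\theta_{a,k+1}$ are $\p f_d/\p w^a_k$ and $\p f_d/\p\theta_{a,k}$. The statement for $\CA$ is the case $r=0$.
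\end{proof}

In particular, $\p$ is injective in positive degree, and a total derivative of degree two that contains no variables of order two is zero.

\begin{lemma}\label{raise}
If $f\in I_P\cap\CA_{\ge2}$ and $\tint f\in\CV_{\ge d}$, then $\tint f=\tint f'$ for some $f'\in I_P\cap\CA_{\ge d}$.
\end{lemma}
\begin{proof}
There is $\chi\in\CA_{\ge1}$ with $f-\p\chi\in\CA_{\ge d}$. By Lemma~\ref{top}, the image of $\chi$ lies in $\CT_{\ge d-1}$. Choose $\chi'\in I_P$ with $\chi-\chi'\in\CA_{\ge d-1}$, and put $f'=f-\p\chi'$.
\end{proof}

\subsection{Fermi coordinates}

Let $\eta^{\alpha\beta}$ be a constant invertible symmetric matrix with inverse $\eta_{\alpha\beta}$. Put $\zeta_\alpha=\eta_{\alpha\beta}v^\beta$ and $\zeta_a=0$. We call $(v,w)$ \emph{Fermi coordinates} if
\begin{equation}\label{fermi}
 g^{\alpha j}\zeta_j=v^\alpha,\qquad g^{aj}\zeta_j=0 .
\end{equation}
The usual Gauss lemma does not require $g$ to be invertible.

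\begin{lemma}\label{gauss}
Fermi coordinates exist near every point of a transversal. Their differentials along $N$ may be prescribed in terms of $g|_N$, coordinates on $N$, and a conormal frame $e^\alpha$ with $g(e^\alpha,e^\beta)=\eta^{\alpha\beta}$.
\end{lemma}
\begin{proof}
Let $\Phi$ be the time-one flow of $H=\half g^{ij}p_ip_j$ on the cotangent bundle. Send $(v,w)$ to the base point of $\Phi(\zeta_\alpha e^\alpha(w))$. At $v=0$ the differential of this map sends $\p/\p v^\alpha$ to $\eta_{\alpha\beta}g(e^\beta,\cdot)$, so we obtain coordinates.

The Liouville form $\lambda$ satisfies $\Phi^*\lambda=\lambda+dH$. On the conormal bundle, $\lambda=0$ and $H=\half\eta_{\alpha\beta}v^\alpha v^\beta$. Therefore $\Phi(\zeta_\alpha e^\alpha)$ is the covector $\zeta_\alpha dv^\alpha$. The trajectory projects to $t\mapsto(tv,w)$, and its velocity at $t=1$ gives \eqref{fermi}.
\end{proof}

Differentiating \eqref{fermi}, we see that $g^{\alpha\beta}=\eta^{\alpha\beta}$ and $g^{a\beta}=0$ on $N$. Thus in Fermi coordinates the restriction of a bivector of hydrodynamic type has the form
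\begin{equation}\label{S1}
 S=\tint\bigl(\half\eta^{\alpha\beta}\theta_\alpha\theta_{\beta,1}+\half h^{ab}(w)\theta_a\theta_{b,1}+s_c\,w^c_1\bigr).
\end{equation}
Here $h$ is symmetric and $s_c=s_c(w,\theta)$ is quadratic in the $\theta_i$.

\subsection{The normal form for operators of hydrodynamic type}

For $S$ as in \eqref{S1}, put
\[
 \sigma^\alpha_c=\frac{\p s_c}{\p\theta_\alpha},\qquad
 B^a_c=\half\p_ch^{ab}\theta_b+\frac{\p s_c}{\p\theta_a},\qquad
 R_{ce}=\p_cs_e-\p_es_c-\eta_{\alpha\beta}\sigma^\alpha_c\sigma^\beta_e .
\]
The entries of $B$ are odd, and $R$ is skew-symmetric with even entries. Taking variational derivatives, we find
\begin{equation}\label{EY}
\begin{gathered}
 E^\alpha=\eta^{\alpha\beta}\theta_{\beta,1}+\sigma^\alpha_cw^c_1,\qquad
 E^a=h^{ab}\theta_{b,1}+B^a_cw^c_1,\\
 \bar Y_c:=Y_c+\eta_{\alpha\beta}E^\beta\sigma^\alpha_c=B^b_c\theta_{b,1}+R_{ce}w^e_1 .
\end{gathered}
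\end{equation}

Now write $\phi_i$ in place of $\theta_i$ in all these expressions. Let $\iota=\zeta_\alpha\,\p/\p\phi_\alpha$ and $\tau_c=\iota s_c$. The linear substitution
\begin{equation}\label{subst}
 \theta_\alpha=\phi_\alpha,\qquad\theta_c=\phi_c-\tau_c(v,w,\phi)
\end{equation}
is invertible near $N$. Define $P_S$ to be $S(w,\phi)$, expressed in the variables $(v,w,\theta)$. It is a bivector of hydrodynamic type, and $P_S|_N=S$.

\begin{theorem}\label{normal}
The functional \eqref{S1} is a transverse structure if and only if
\begin{equation}\label{GCR}
 Bh=hB^T,\qquad B^2=hR,\qquad B^TR=RB .
\end{equation}
In this case $P_S$ is Hamiltonian, and $(v,w)$ are Fermi coordinates for it. Conversely, in Fermi coordinates every Hamiltonian operator $P$ of hydrodynamic type equals $P_S$, where $S=P|_N$.
\end{theorem}

If $g$ has constant rank $r$, then $h=0$, and \eqref{GCR} becomes $B^2=0$, $B^TR=RB$. The theorem is proved in four steps.

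\subsubsection*{Step 1}
Condition \eqref{master} says that $E^c\bar Y_c$ is a total derivative in $\CT$. This expression has degree two and contains no variables of order two. By Lemma~\ref{top}, the condition is therefore $E^c\bar Y_c=0$. The terms of types $\theta_{a,1}\theta_{b,1}$, $\theta_{a,1}w^b_1$ and $w^a_1w^b_1$ give the three equations \eqref{GCR}.

\subsubsection*{Step 2}
Let $D=D_{P_S}$ and $W^c=Dw^c$. Put $A=\iota B$ and $C=\iota R$, so that $A^a_c=-\p\tau_c/\p\phi_a$. The chain rule for \eqref{subst} gives
\begin{equation}\label{chain}
\begin{aligned}
 (1+A)^a_cW^c&=E^a,& Dv^\beta&=E^\beta+\frac{\p\tau_e}{\p\phi_\beta}W^e,\\
 D\theta_\beta&=\eta_{\alpha\beta}\sigma^\alpha_cW^c,& D\theta_c&=Y_c+(\p_c\tau_e)W^e .
\end{aligned}
\end{equation}
Since $\iota\tau_e=0$, we have $\zeta_\beta Dv^\beta=\zeta_\beta E^\beta$, which implies \eqref{fermi}.

Let $T_{ce}=\p_c\tau_e-\eta_{\alpha\beta}\sigma^\alpha_c\,\p\tau_e/\p\phi_\beta$. Since $\iota\sigma^\alpha_c=-\p\tau_c/\p\phi_\alpha$, we have $C_{ce}=T_{ce}-T_{ec}$. As $W$ and $T$ are odd, \eqref{chain} yields
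\begin{equation}\label{jac}
 Du^i\,D\theta_i=W^c\bar Y_c+W^cT_{ce}W^e=W^c\bar Y_c+\half W^cC_{ce}W^e .
\end{equation}

\subsubsection*{Step 3}
Assume \eqref{GCR}. Applying $\iota$ to these equations gives
\[
 Ah=hA^T,\qquad AB-BA=hC,\qquad A^TR-B^TC=CB+RA .
\]
Consider the matrices
\[
 \mathbf L=\begin{pmatrix}B&h\\-R&-B^T\end{pmatrix},\qquad
 \mathbf A=\begin{pmatrix}A&0\\C&A^T\end{pmatrix}.
\]
The six equations and their transposes say that $\mathbf L^2=0$ and $\mathbf{AL}=\mathbf{LA}$. Here we use $(B^T)^2=-(B^2)^T$.

By \eqref{EY}, $\mathbf L$ sends the column $(w^a_1,\phi_{a,1})$ to $(E^a,-\bar Y_a)$. Hence $\mathbf L$ annihilates $(1+\mathbf A)^{-1}(E,-\bar Y)$. This column is $(W,-V)$, where $(1+A^T)V=\bar Y+CW$. Thus $hV=BW$ and $B^TV=RW$. Using \eqref{EY} once more,
\[
 E^cV_c+W^c\bar Y_c=\phi_{b,1}(hV-BW)^b+w^e_1(B^TV-RW)_e=0 .
\]
On the other hand, $E=(1+A)W$ gives $E^cV_c=W^c\bar Y_c+W^cC_{ce}W^e$. So \eqref{jac} vanishes, and $P_S$ is Hamiltonian.

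\subsubsection*{Step 4}
Let $P$ be Hamiltonian of hydrodynamic type, in Fermi coordinates, and let $D=D_P$. By Lemma~\ref{top}, the total derivative $Du^i\,D\theta_i$ is zero. We have
\[
 Du^i=g^{ij}\theta_{j,1}+b^{ij}_ku^k_1\theta_j,\qquad
 D\theta_k=b^{ji}_k\theta_i\theta_{j,1}+(\text{terms linear in }u_1).
\]
Let $\Xi$ be the even derivation which commutes with $\p$ and satisfies
\[
 \Xi u^i=g^{ij}\zeta_j,\qquad\Xi\theta_k=-\zeta_jb^{ji}_k\theta_i .
\]
Applying $\zeta_j\,\p/\p\theta_{j,1}$ to the identity $Du^i\,D\theta_i=0$, we obtain $\Xi P=0$.

By \eqref{fermi}, $\Xi$ acts on functions as $v^\alpha\p_\alpha$, and $\Xi\theta_k$ vanishes at $v=0$. Solving a regular linear differential equation along rays, we find variables $\phi_i=G_i^j(u)\theta_j$ with $\Xi\phi_i=0$ and $G|_N=1$. In the variables $(v,w,\phi)$, the flow of $\Xi$ rescales the $v_k$ and fixes everything else. Letting the scale tend to zero gives $P=S(w,\phi)$. It remains to prove \eqref{subst}.

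Let $\iota'=\zeta_i\,\p/\p\theta_i$, acting on functions of $(u,\theta)$. Since $\zeta_idu^i$ is closed,
\[
 [\Xi,\iota']\theta_k=g^{ij}\zeta_j\p_i\zeta_k+b^{ji}_k\zeta_i\zeta_j=\half\p_k(g^{ij}\zeta_i\zeta_j)=\zeta_k .
\]
So $[\Xi,\iota']=\iota'$. The smooth function $\iota'\phi_i=\zeta_i+O(|v|^2)$ is therefore homogeneous of degree one in $v$, and equals $\zeta_i$. It follows that
\[
 \zeta_i\,Du^i=\zeta_\alpha\frac{\delta S}{\delta\phi_\alpha}=v^\beta\phi_{\beta,1}+\tau_cw^c_1 .
\]
Comparing the coefficients of $\theta_{j,1}$ shows that $v^\beta\phi_\beta=v^\beta\theta_\beta$. From the formulas for $\Xi$ and $Du^i$ we now get
\[
 \Xi(\theta_iu^i_1)=\p(v^\beta\theta_\beta)-\zeta_iDu^i=\phi_\beta v^\beta_1-\tau_cw^c_1 .
\]
The right-hand side is fixed by $\Xi$. Its difference with $\theta_iu^i_1$ is thus annihilated by $\Xi$, and equals its own restriction to $N$. We conclude that
\[
 \theta_iu^i_1=\phi_\beta v^\beta_1+(\phi_c-\tau_c)w^c_1 ,
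\]
which is \eqref{subst}. This completes the proof of Theorem~\ref{normal}.

\section{The Poisson cohomology and deformations for degenerate structures of hydrodynamic type}

In this section $P_1$ is a Hamiltonian operator of hydrodynamic type, written in Fermi coordinates on $U=\mathbb B\times N$, and $S_1=P_1|_N$. The domain $U$ stays fixed in all inductions on the degree.

\subsection{The Poisson cohomology}

\begin{lemma}\label{acyclic}
The complex $(I_{P_1},D_{P_1})$ is acyclic.
\end{lemma}
\begin{proof}
Write $I=I_{P_1}$ and $D=D_{P_1}$. Let $\kappa$ be the odd $C^\infty(U)$-linear derivation with $\kappa(Dv^\alpha_k)=v^\alpha_k$ which vanishes on the other generators \eqref{gens}. Put $\CE=D\kappa+\kappa D$. This derivation preserves both gradings and commutes with $D$. It suffices to show that $\CE$ is bijective on each $I^p_d$, for then a cocycle $f\in I$ equals $D\kappa\CE^{-1}f$.

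We have $\CE(\CA)\subset I$, and $\CE$ fixes $v^\alpha_k$ and $Dv^\alpha_k$. So $\CE$ acts as the scalar $j$ on the quotient of the $j$-th power of $I$ by the next. By \eqref{fermi}, $\kappa\theta_{\beta,1}=\zeta_\beta$ and $\CE w^a=g^{a\beta}\zeta_\beta=0$. In a basis of $\CA^p_d$ we thus have
\[
 \CE=v^\alpha\p_\alpha+\Gamma(v,w)
\]
for a smooth matrix $\Gamma$.

Let $\m\subset C^\infty(U)$ be the ideal generated by the $v^\alpha$. The other generators of $I$ have positive degree, so the $(d+1)$-st power of $I$ meets $\CA_d$ inside $\m\CA_d$. Hence $\prod_{j=1}^d(\CE-j)$ vanishes on $I^p_d/\m\CA^p_d$, and $\CE$ is bijective on this quotient. Likewise $\prod_{j=0}^d(\Gamma(0,w)-j)=0$.

It remains to solve $\CE f=\chi$ in $\m\CA^p_d$. Define $\Phi(t;v,w)$ for $0<t\le1$ by
\[
 t\,\p_t\Phi=\Phi\,\Gamma(tv,w),\qquad\Phi(1;v,w)=1 .
\]
The matrix $t^{\Gamma(0,w)}$ is bounded for $t\le1$, and $\Gamma(tv,w)-\Gamma(0,w)=O(t)$. By Gronwall's inequality, the propagators of this equation in the direction of decreasing $t$ are bounded, locally uniformly in $(v,w)$. By variation of constants, each derivative of $\Phi$ in $(v,w)$ grows at most like a power of $|\log t|$. Since $\chi(tv,w)$ and all its derivatives in $(v,w)$ are $O(t)$, the integral
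\[
 f(v,w)=\int_0^1\Phi(t;v,w)\,\chi(tv,w)\,\frac{dt}t
\]
is smooth and vanishes at $v=0$. It satisfies
\[
 \Phi(t;v,w)f(tv,w)=\int_0^t\Phi(t';v,w)\,\chi(t'v,w)\,\frac{dt'}{t'} ,
\]
and differentiation at $t=1$ gives $\CE f=\chi$. If $f\in\m\CA^p_d$ and $\CE f=0$, then $\Phi(t;v,w)f(tv,w)$ is constant in $t$ and tends to zero, so $f=0$.
\end{proof}

\begin{proposition}\label{key}
Let $P$ be a deformation of $P_1$, and let $f\in I_P\cap\CA_{\ge d}$ with $d\ge1$. If $[P,\tint f]=0$, then
\[
 \tint f=[P,\tint v^\alpha y_\alpha]\qquad\text{for some }y_\alpha\in\CA_{\ge d-1}.
\]
If $P$ and $f$ are polynomial families, then the $y_\alpha$ may be chosen to be polynomial families.
\end{proposition}
\begin{proof}
Write $D=D_P$ and $I_{\ge d}=I_P\cap\CA_{\ge d}$. Every cocycle in $I_{\ge d}$ lies in $DI_{\ge d-1}$. Indeed, its leading term is exact in $I_{P_1}$ by Lemma~\ref{acyclic}; lift a primitive to $I_P$, subtract its differential, and repeat.

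By hypothesis, $Df=\p\chi$ with $\chi\in\CA_{\ge d}$. Lemma~\ref{top} in $\CT$ gives $\chi\in I_P$. Since $\p D\chi=0$, the same lemma in $\CA$ gives $D\chi=0$. Write $\chi=D\xi$ with $\xi\in I_{\ge d-1}$. Then $f-\p\xi$ is a cocycle, so $f-\p\xi=D\xi'$ with $\xi'\in I_{\ge d-1}$. Integrating by parts, we may write
\[
 \tint\xi'=\tint\bigl(v^\alpha y'_\alpha+(Dv^\alpha)y''_\alpha\bigr)
 =\tint v^\alpha(y'_\alpha-Dy''_\alpha)+[P,\tint v^\alpha y''_\alpha].
\]
Take $y_\alpha=y'_\alpha-Dy''_\alpha$. In each degree we have used finitely many linear operations, which depend polynomially on the coefficients of $P-P_1$. This proves the last assertion.
\end{proof}

\begin{theorem}\label{cohom}
For all $p\ge0$ and $d\ge1$, the projection $\CA\to\CT$ induces an isomorphism
\[
 H^p_d(\CV,[P_1,\cdot])\cong H^p_d(\CT/\p\CT,D).
\]
In the notation \eqref{EY}, the commuting derivations $\p$ and $D$ of $\CT$ are determined by
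\[
 \p\theta_\alpha=-\eta_{\alpha\beta}\sigma^\beta_cw^c_1,\qquad
 Dw^a=E^a,\qquad D\theta_a=\bar Y_a,\qquad D\theta_\alpha=\eta_{\alpha\beta}\sigma^\beta_cE^c .
\]
\end{theorem}
\begin{proof}
The kernel of $\CV\to\CT/\p\CT$ is $\tint I_{P_1}$, which has no cohomology in positive degree by Proposition~\ref{key}. Apply the long exact sequence. The formulas are \eqref{chain} at $v=0$.
\end{proof}

If $g$ is nondegenerate, we may take $N$ to be a point. Then $\CT$ is concentrated in degree zero, and we recover Getzler's vanishing theorem \cite{G}.

\subsection{Formal deformations}

A \emph{deformation} of $S_1$ is a transverse structure whose term of degree one is $S_1$. Two deformations are \emph{homotopic} if they are the values at $t=0$ and $t=1$ of a polynomial family $S(t)$ of deformations, with polynomial multipliers $\mu_\alpha(t)$, such that
\begin{equation}\label{homotopy}
 \frac{dS}{dt}=\int\Bigl(E^a\frac{\delta Z}{\delta w^a}+Y_a\frac{\delta Z}{\delta\theta_a}
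 +E^\alpha y_\alpha+\mu_\alpha\frac{\delta Z}{\delta\theta_\alpha}\Bigr)
\end{equation}
for some polynomial families $Z(t)\in\CB^1_{\ge1}/\p\CB^1$ and $y_\alpha(t)\in\CB^1_{\ge1}$. This definition involves only data on $N$. The first two terms are a Miura transformation of $N$, the third is a change of conormal frame, and the last is a displacement of the transversal.

We can now state the splitting theorem.

\begin{theorem}\label{main}\
\begin{enumerate}
\item Near each point of $N$, every transverse structure is the restriction of a Hamiltonian operator.
\item Two Hamiltonian operators with the same restriction to a transversal $N$ are related by a Miura transformation near each point of $N$.
\item Restriction induces a bijection from the equivalence classes of deformations of $P_1$ to the homotopy classes of deformations of $S_1$.
\item Every deformation of $P_1$ is equivalent to one whose restriction is the operator
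\begin{equation}\label{reduced}
 \begin{pmatrix}\eta\,\p+F&-X^T\\X&Q\end{pmatrix}.
\end{equation}
Here $F=-F^T$ and $X$ are matrices of formal series of differential polynomials in $w$, and $Q$ is a skew-adjoint formal differential operator with coefficients of the same kind.
\end{enumerate}
\end{theorem}

The passage from acyclicity to a bijection of deformation classes follows the principle of Goldman and Millson \cite{GM}. We give a direct proof, since the projection to $\CT/\p\CT$ is not a morphism of Lie algebras.

\subsubsection{The extension}

\begin{lemma}\label{extend}
Let $\tilde P$ be a bivector whose term of degree one is $P_1$ and whose restriction $S$ is a transverse structure. Then $P_1$ has a deformation $P$ with $P|_N=S$. The map $\tilde P\mapsto P$ may be chosen to preserve polynomial families and to fix Hamiltonian operators.
\end{lemma}
\begin{proof}
Suppose that $P$ begins with $P_1$, that $P|_N=S$, and that $J=[P,P]$ lies in $\CV_{\ge d+1}$. This holds with $d=2$ for $P=\tilde P$. By \eqref{master}, the functional
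\[
 J-2\tint D_Pv^\alpha\,(D_P\theta_\alpha-\mu_\alpha)
\]
restricts to zero. Hence $J=\tint f$ with $f\in I_P\cap\CA_{\ge2}$. By Lemma~\ref{raise}, we may take $f\in I_P\cap\CA_{\ge d+1}$, so $J_{d+1}\in\tint I_{P_1}$. The identity $[P,J]=0$ gives $[P_1,J_{d+1}]=0$. By Proposition~\ref{key},
\[
 J_{d+1}=-2[P_1,\tint v^\alpha y_\alpha],\qquad y_\alpha\in\CA^2_d .
\]
Replacing $P$ by $P+\tint v^\alpha y_\alpha$ preserves the restriction and raises $d$ by one. The process converges. For the last assertion, choose $y_\alpha$ in each degree as a fixed $\R$-linear function of $J_{d+1}$.
\end{proof}

\subsubsection{The multipliers}

\begin{lemma}\label{mult}
Any two systems of multipliers for a deformation $S$ of $S_1$ have the same image in $\CT$.
\end{lemma}
\begin{proof}
Their difference $\Delta_\alpha\in\CB^2_{\ge1}$ satisfies $\tint E^\alpha\Delta_\alpha=0$. Apply $\delta/\delta\theta_\beta$ and pass to $\CT$. The terms containing a factor $\p^kE^\alpha$ disappear, leaving
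\[
 \eta^{\alpha\beta}\p\Delta_\alpha=K^{\beta\alpha}\Delta_\alpha .
\]
Here $K$ is the sum of a matrix linear in $w_1$ and a differential operator of degree at least two. Suppose that $\Delta\ne0$ in $\CT$, and let $k\ge1$ be the highest order of a variable in its leading term. By Lemma~\ref{top}, a variable of order $k+1$ occurs in the leading term of the left-hand side. It cannot occur in that degree on the right.
\end{proof}

\subsubsection{The proof of Theorem \ref{main}}

We begin with (3). If $P(t)=\exp(t[Z,\cdot])P$, then $dP/dt=[P(t),Z]$. The restriction of this equation is \eqref{homotopy}, with $\mu_\alpha=(\delta P/\delta v^\alpha)|_N$ and $y_\alpha=(\delta Z/\delta v^\alpha)|_N$. So equivalent deformations have homotopic restrictions. Every deformation $S$ of $S_1$ is a restriction, by Lemma~\ref{extend} applied to $P_1+S-S_1$.

Now let $P$ and $P'$ be deformations of $P_1$ whose restrictions are joined by a homotopy $S(t)$. Apply Lemma~\ref{extend} to
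\[
 \tilde P(t)=S(t)+(1-t)\bigl(P-S(0)\bigr)+t\bigl(P'-S(1)\bigr).
\]
We obtain a polynomial family of deformations $P(t)$ from $P$ to $P'$, with $P(t)|_N=S(t)$. Regard $Z(t)$ as independent of $v$. The bivector $dP/dt-[P(t),Z(t)]$ is a cocycle for $P(t)$. By \eqref{homotopy}, its restriction is
\[
 \int\Bigl(E^\alpha y_\alpha+\Bigl(\mu_\alpha-\frac{\delta P}{\delta v^\alpha}\Big|_N\Bigr)\frac{\delta Z}{\delta\theta_\alpha}\Bigr).
\]
By Lemma~\ref{mult}, this cocycle has a density in $I_{P(t)}\cap\CA_{\ge2}$, polynomial in $t$. Proposition~\ref{key} gives $dP/dt=[Z'(t),P(t)]$ for a polynomial family $Z'(t)\in\CV^1_{\ge1}$. Since $Z'(t)$ raises the degree, this equation integrates to an equivalence between $P$ and $P'$. This proves (3).

For (1), extend the term $S_1$ of the given structure arbitrarily to a bivector of hydrodynamic type, and use Lemma~\ref{gauss} to bring $S_1$ to the form \eqref{S1}. Theorem~\ref{normal} provides a Hamiltonian operator $P_1$ restricting to $S_1$. Then apply (3).

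For (2), put each operator in its own Fermi coordinates, using the same conormal frame and the same coordinates on $N$. The two changes of coordinates have the same differential along $N$, so the restrictions remain equal. By Theorem~\ref{normal}, the terms of degree one now agree. Apply (3) to the constant homotopy.

For (4), let $y_\alpha\in\CB^1_{d-1}$ with $d\ge2$. The transformation generated by $\tint v^\alpha y_\alpha$ leaves $S$ unchanged in degrees below $d$, and adds $\tint(\delta S_1/\delta\theta_\alpha)y_\alpha$ to $S_d$. In the density of $S_d$ we may therefore replace $\theta_{\alpha,k}$, $k\ge1$, by its value in the transverse algebra of $S_1$. This value is linear in the $\theta_\beta$ and the $\theta_{b,l}$.

Do this first in the terms containing two Greek variables $\theta$. Next integrate by parts in the mixed terms, so that $\theta_a$ is undifferentiated, and make the same replacement there. Finally integrate by parts in the terms containing two Latin variables $\theta$. The result is
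\[
 S_d=\tint\bigl(\half\theta_\alpha F_d^{\alpha\beta}\theta_\beta+\theta_aX_d^{a\alpha}\theta_\alpha+\half\theta_aQ_d^{ab}\theta_b\bigr).
\]
Induction on $d$ proves (4), and completes the proof of Theorem~\ref{main}.

\medskip
All the arguments concerning deformations are inductions on the degree. Stopping them at a given degree proves the same statements for deformations of finite order.

\begin{corollary}[Savoldi's conjectures]
Let $P_1$ have a metric of constant rank $r$, in coordinates where $g^{ij}=0$ for $j>r$. Locally and up to equivalence, every deformation of $P_1$, of finite or infinite order, is determined by the coefficients of $F$, $X$ and $Q$ in \eqref{reduced}. These are functions of $u^{r+1},\dots,u^n$ only, and they are subject only to \eqref{master}.
\end{corollary}
\begin{proof}
Take for $N$ a level set of $(u^1,\dots,u^r)$. The functions $u^{r+1},\dots,u^n$ are constant along the trajectories in Lemma~\ref{gauss}, so they serve as the coordinates $w$. Apply Theorem~\ref{main}.
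\end{proof}

The Dirac reduction of \eqref{reduced} is the nonlocal operator $Q+X(\eta\p+F)^{-1}X^T$. When $h$ is nondegenerate, so is the metric of its extension. Theorem~\ref{main} and the Darboux theorem then show that \eqref{reduced} is the restriction of a Miura transform of a constant operator. This is a dispersive version of Ferapontov's theorem \cite{F}. In general, \eqref{flows} shows that transverse structures include all finite families of commuting evolution equations. One should therefore not expect a finite list of models.

\subsection{Operators of corank one}\label{corank}

Suppose that $g$ has constant rank $r=n-1$. Then $N$ is an interval and $h=0$. Write $\psi$ for the odd variable dual to $w$, and $\<\cdot,\cdot\>$ for the form $\eta_{\alpha\beta}$. In \eqref{S1} we have
\[
 s=\psi\,a^\alpha(w)\theta_\alpha+\half F^{\alpha\beta}(w)\theta_\alpha\theta_\beta .
\]
Rotating the conormal frame by a solution of $O'=-\eta^{-1}FO$, where $\eta=(\eta^{\alpha\beta})$, removes $F$. Equations \eqref{GCR} hold for every $a$. By Theorem~\ref{normal}, the operators of corank one are locally exactly the operators
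\begin{equation}\label{Pa}
 P(a)=\int\Bigl(\half\eta^{\alpha\beta}\theta_\alpha\theta_{\beta,1}+\frac{\psi\,c\,w_1}{1+\<a,v\>}\Bigr),\qquad c=a^\alpha(w)\theta_\alpha ,
\end{equation}
where $a$ is an arbitrary curve in $\R^r$.

For $r=1$, the choices $a=0$ and $a=1$ give the two-component operators of \cite{S1}. A constant nonzero null vector $a$ gives the bracket of gas dynamics, with density $1+\<a,v\>$ and entropy $w$, plus a constant nondegenerate summand if $r>2$.

Let $\hat\CA$ be obtained by adjoining $w_1^{-1}$, of degree $-1$, and $\log w_1$, of degree $0$, and completing in the positive direction. Define $\hat\CV$ and $\hat\CT$ accordingly. A deformation is \emph{quasi-trivial} if it equals $\exp[Z,\cdot]P(a)$ for some $Z\in\hat\CV^1_{\ge1}$; compare \cite{DZ}. As in Barakat \cite{Ba}, we study this property through the map from the cohomology of $\CV$ to that of the localized complex.

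\begin{theorem}\label{dichotomy}\
\begin{enumerate}
\item Let $a$ be a constant null vector, possibly zero. For $d\ge1$ we have $H^p_d(\CV,[P(a),\cdot])\cong\CT^p_d/\p\CT^p_{d-1}$. For $d\ge2$, the number of arbitrary functions of $w$ parametrizing this space is the coefficient of $t^pq^d$ in
\[
 (1-q)(1+t)^{r+1}\prod_{k\ge1}\frac{1+tq^k}{1-q^k}.
\]
No nontrivial deformation of $P(a)$ is quasi-trivial.
\item Let $a'(w_0)\ne0$ or $\<a(w_0),a(w_0)\>\ne0$. Then near $(0,w_0)$ every deformation of $P(a)$ is quasi-trivial, although $H^2_2(\CV,[P(a),\cdot])\ne0$.
\end{enumerate}
\end{theorem}

One of the two cases applies near each point of an open dense subset of $N$. For $r=1$, the coefficient of $t^2q^2$ is three, in agreement with the three functions found in \cite{S1} before changes of coordinates are taken into account. Case (2) includes, for $r=2$, nonconstant curves on a null line. We have not found these operators in the three-component list of \cite{S1}.

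\subsubsection{The complex}

Put $a_\alpha=\eta_{\alpha\beta}a^\beta$. The formulas of Theorem~\ref{cohom} become
\begin{equation}\label{Dc}
 \p\theta_\alpha=a_\alpha\psi w_1,\qquad Dz=c\,\p z\quad\text{for }z=w,\psi,\theta_\alpha .
\end{equation}
In particular,
\begin{equation}\label{dc}
 \p c=w_1\bigl((a^\alpha)'\theta_\alpha+\<a,a\>\psi\bigr).
\end{equation}

Theorem~\ref{cohom} remains true for $\hat\CV$ and $\hat\CT$. Indeed, the proof of Lemma~\ref{top} is unchanged. In Lemma~\ref{acyclic} we have $\CE w_1=w_1\<a,v\>/(1+\<a,v\>)$, so $\CE\log w_1\in\m$. The space $\hat\CA^p_d$ is thus the union of the $\CE$-stable free modules
\[
 \bigoplus_{l\le j}w_1^{-j}(\log w_1)^l\CA^p_{d+j},\qquad j\ge0 .
\]
Modulo $\m$, the derivation $\CE$ acts on each summand as it does on $\CA^p_{d+j}$. The proof of Lemma~\ref{acyclic} applies to each of these modules, and Proposition~\ref{key} for $P=P(a)$ follows as before.

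\subsubsection{The proof of Theorem \ref{dichotomy}\,\textup{(1)}}

Here $\p c=0$. So $Df=\p(cf)$ for all $f$, and $D$ vanishes on $\CT/\p\CT$ and on $\hat\CT/\p\hat\CT$. This gives the cohomology.

To count functions, write $\p=\p'+w_1(\p_w+a_\alpha\psi\,\p_{\theta_\alpha})$. The derivation $\p'$ has constant coefficients, is injective in positive degree, and preserves the number of factors $w_k$, $k\ge1$. The other term raises this number. For $d\ge2$, a complement to $\p'\CT^p_{d-1}$ spanned over $C^\infty(N)$ by monomials is therefore also a complement to $\p\CT^p_{d-1}$. Its rank is $\operatorname{rank}\CT^p_d-\operatorname{rank}\CT^p_{d-1}$, which is the stated coefficient.

A nontrivial deformation is equivalent to $P(a)+P_d+\cdots$, where $d\ge2$ and the class of $P_d$ is nonzero. Suppose that it equals $\exp[Z,\cdot]P(a)$ with $Z\in\hat\CV^1_{\ge1}$. If the leading term of $Z$ has degree less than $d-1$, it is a cocycle, and we remove it by composing with an automorphism of $P(a)$. Repeating this, we obtain $P_d=[P(a),Z_{d-1}]$. The image $f\in\CT_d$ of a density of $P_d$ is then $\p\chi$ with $\chi\in\hat\CT_{d-1}$.

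If $\chi$ involved $\log w_1$, the coefficient of its highest power would be annihilated by $\p$, contrary to Lemma~\ref{top}. If $\chi$ had a pole in $w_1$, then $\p\chi$ would have a pole of order one higher. So $\chi\in\CT$, and the class of $P_d$ is zero, a contradiction.

\subsubsection{The proof of Theorem \ref{dichotomy}\,\textup{(2)}}

We may assume that $a'(w_0)\ne0$. Otherwise, substitute $v=\tilde v+\gamma(w)$, where $\gamma'=a$ and $\gamma(w_0)=0$. The new odd variable is $\psi+c$. Since $c^2=0$, the operator retains the form \eqref{Pa}, with $\tilde a=a/(1+\<a,\gamma\>)$. At $w_0$ we have $\tilde a'=-\<a,a\>a\ne0$.

Choose constants $e_\alpha$ such that $e_\alpha a^\alpha$ is a local coordinate on $N$, and take it as $w$. The derivation $\varepsilon=e_\alpha\,\p/\p\theta_\alpha$ of $\hat\CT$ commutes with $\p$. So $\CL=D\varepsilon+\varepsilon D$ commutes with $\p$ and $D$. By \eqref{Dc}, $\CL z=w\,\p z$ for $z=w,\psi,\theta_\alpha$. Thus $\CL$ extends the flow of the Hopf equation. The following triangularity argument adapts the one used for that equation by Liu and Zhang \cite{LZ1}.

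\begin{lemma}\label{hopf}
The map $\CL:(\hat\CT/\p\hat\CT)_d\to(\hat\CT/\p\hat\CT)_{d+1}$ is surjective for $d\ge1$ and injective for $d\ge2$.
\end{lemma}
\begin{proof}
The derivation $\CN=w_1^{-1}(\CL-w\p)$ preserves the degree and annihilates $w$, $\psi$ and $\theta_\alpha$. It satisfies $\CN w_1=w_1$, $\CN\log w_1=1$, and
\begin{align*}
 \CN w_k&=(k+1)w_k+w_1^{-1}\sum_{j=2}^{k-1}\tbinom kjw_jw_{k+1-j}\qquad(k\ge2),\\
 \CN\psi_k&=k\psi_k+w_1^{-1}\sum_{j=2}^{k}\tbinom kjw_j\psi_{k+1-j}\qquad(k\ge1).
\end{align*}
Consider a monomial of degree $d$ with $\nu$ factors $w_k$, $k\ge2$. On it, $\CN$ acts as $d+\nu+\p/\p(\log w_1)$, plus terms with $\nu+1$ such factors. Give $w_k$ weight $k-1$ for $k\ge1$, and $\psi_k$ weight $k$. Then $\CN$ preserves the weight, and the weight bounds $\nu$. Hence $\CN$ is bijective in degrees $d\ge1$, and $\CN-1$ is bijective in degrees $d\ge2$. In degree one, $\CN-1$ is surjective, because $\nu+\p/\p(\log w_1)$ is surjective for every $\nu\ge0$.

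Since $\CL\tint f=\tint w_1(\CN-1)f$, surjectivity follows. Suppose that $w_1(\CN-1)f=\p\chi$, with $f$ and $\chi$ of degree $d\ge2$. Write $\chi=w_1\CN\xi$. Then
\[
 \p\chi=(\CL-w\p-w_1)\p\xi=w_1(\CN-1)\p\xi ,
\]
so $f=\p\xi$.
\end{proof}

Let $F$ be a cocycle of degree $d\ge2$ in $\hat\CT/\p\hat\CT$. By Lemma~\ref{hopf}, $F=\CL G$. Since $\CL DG=DF=0$, the same lemma gives $DG=0$, and hence $F=D\varepsilon G$. It follows that $H^2_d(\hat\CV,[P(a),\cdot])=0$ for all $d\ge2$. The terms of any deformation can therefore be removed one degree at a time, and the deformation is quasi-trivial.

Finally, the space $(\CT/\p\CT)^1_1$ consists of the elements $\tint\ell\,w_1$, where $\ell$ is a linear form in $\psi$ and the $\theta_\alpha$ with coefficients in $C^\infty(N)$. By \eqref{Dc},
\[
 D(\ell\,w_1)=\p(c\,\ell\,w_1),\qquad D\bigl((\p c)\,\ell\,w_1\bigr)=\p\bigl(c\,(\p c)\,\ell\,w_1\bigr).
\]
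So there are no nonzero coboundaries in $(\CT/\p\CT)^2_2$, and $\tint(\p c)\,\ell\,w_1$ is a cocycle. By \eqref{dc}, its density is nonzero for a suitable $\ell$ and contains no variables of order two. By Lemma~\ref{top} it is not a total derivative. Theorem~\ref{cohom} now shows that $H^2_2(\CV,[P(a),\cdot])\ne0$. This completes the proof of Theorem~\ref{dichotomy}.

\end{document}
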